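\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\Zb}{\overline{\mathbb Z}_+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\mU}{\mathfrak U}
\newcommand{\mP}{\mathfrak P}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}

\title{Pointwise adaptive density estimation under independence hypothesis: the whole range and all admissible rates}
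\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate at a point a multivariate density that factorizes over an unknown partition of the coordinates, with factors in unknown anisotropic Nikolskii classes. We show that one estimator attains the rate $(\ln n/n)^{r/(2r+1)}$ on every class with effective smoothness $r>0$, that is, wherever uniformly consistent estimation is possible. It needs neither an upper bound on the smoothness nor any assumption on the marginals other than the factors. We then describe all attainable families of rates. They are given by an explicit formula involving a number $\eps$ and a weight on the integers satisfying Kraft's inequality, and every estimator is dominated in order, on all classes at once, by a member of our family. As consequences we obtain a necessary and sufficient condition for the existence of an optimally adaptive estimator, and the exact price of adaptation at the largest effective smoothness of a scale. This price can be $\ln\ln n$, which corrects a case of the adaptive upper bound of Rebelles (2015).
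\end{abstract}

\section{Introduction}

We observe independent random vectors $X_1,\dots,X_n$ with a common density $f$ on $\bR^d$ and wish to estimate $f$ at a given point, which we take to be the origin. For $q\ge1$, the risk of an estimator $\widetilde f$ and its maximal risk over a class $\Sigma$ are
\[
\cR_n^{(q)}[\widetilde f,f]:=\big(\bE_f|\widetilde f-f(0)|^q\big)^{1/q},\qquad
\cR_n^{(q)}[\widetilde f,\Sigma]:=\sup_{f\in\Sigma}\cR_n^{(q)}[\widetilde f,f].
\]

\textit{Structural assumption.} Following Lepski \cite{L13} and Rebelles \cite{Re}, we suppose that $f(x)=\prod_{I\in\cP}f_I(x_I)$, where $\cP$ is a partition of $\{1,\dots,d\}$ and $f_I$ is the marginal density of the block $x_I=(x_i)_{i\in I}$. Each factor has smoothness $\beta_i$ in direction $i$, measured in $\mathbb L_{p_i}$, with constant $L_i$. We write $\alpha=(\beta,p,\cP)$ and denote the resulting class by $N(\alpha,L)$; see Section~\ref{sec:classes}.

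\textit{Minimax estimation.} Put
\begin{equation}\label{eq:r}
\gamma_I:=\frac{1-\sum_{i\in I}1/(\beta_ip_i)}{\sum_{i\in I}1/\beta_i},\qquad
r=r(\alpha):=\min_{I\in\cP}\gamma_I,\qquad
\varphi_n(\alpha):=n^{-r/(2r+1)}.
\end{equation}
By \cite[Theorems 2 and 3]{Re}, $\varphi_n(\alpha)$ is the minimax rate if $r>0$, and uniformly consistent estimation is impossible if $r\le0$ (for $L$ large enough). The natural parameter set is therefore
\[
\cA_+:=\{\alpha:\ \beta\in(0,\infty)^d,\ p\in[1,\infty]^d,\ r(\alpha)>0\}.
\]

\textit{Adaptive minimax estimation.} A family $\Psi=\{\Psi_n(\alpha)\}$ is called \emph{admissible} on $\cA\subseteq\cA_+$ if some sequence of estimators satisfies
\[
\limsup_{n\to\infty}\Psi_n^{-1}(\alpha)\,\cR_n^{(q)}[\widetilde f_n,N(\alpha,L)]<\infty
\qquad\forall\alpha\in\cA,\ \forall L\in(0,\infty)^d.
\]
An estimator doing this with $\Psi=\varphi$ is \emph{optimally adaptive}. Already for $d=1$ such estimators need not exist, and a logarithmic price has to be paid; see Lepski \cite{L90}, Brown and Low \cite{BL}, Tsybakov \cite{Ts} and Butucea \cite{Bu}. For anisotropic H\"older classes in Gaussian white noise, Klutchnikoff \cite{Kl} found a logarithmic price in general, and an iterated logarithm when the effective smoothness is known. Cai and Low \cite{CL} developed a theory for collections of convex classes. Our classes are not convex. For an unknown rotation in the plane see Lepski and Rebelles \cite{LR}, and for generic adaptive lower bounds see Cleanthous, Georgiadis and Lepski \cite{CGL}.

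To our knowledge, the best result for the present problem is Theorem 4 of Rebelles \cite{Re}. It gives the rate $(\ln n/n)^{r/(2r+1)}$ under three restrictions:
\begin{itemize}
\item[(a)] $\sum_{i=1}^d1/(\beta_ip_i)<1$, whereas $r>0$ requires this only within each block;
\item[(b)] the marginals $f_{I\cap I'}$ are smooth for the blocks $I,I'$ of all candidate partitions, not only of the true one;
\item[(c)] all $\beta_i$ are at most a known number $\beta_{\max}$.
\end{itemize}
It also asserts that the logarithm disappears at the largest value of $r$ in the scale.

We remove (a), (b) and (c), so that the rate holds on all of $\cA_+$ (Theorem~\ref{th:log}). This is a special case of our main result, Theorem~\ref{th:main}, which determines \emph{all} admissible families on \emph{every} scale $\cA\subseteq\cA_+$. It shows, for instance, that an optimally adaptive estimator exists if and only if $r$ is constant on $\cA$ and only countably many anisotropies occur in the blocks that determine $r$. It also shows that the assertion of \cite{Re} about the largest value of $r$ fails for some sets of candidate partitions, and gives the correct rate there.

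\textit{Organization of the paper.} The estimator and an oracle-type inequality are presented in Section~\ref{sec:rule}, and the adaptive results in Section~\ref{sec:adapt}. Section~\ref{sec:disc} compares them with \cite{Re}. Section~\ref{sec:proofs} contains the proofs, except for two technical lemmas proved in the Appendix.

\section{Selection rule and pointwise oracle-type inequality}\label{sec:rule}

\subsection{Kernels and extra parameters}

Let $\Zp=\{0,1,\dots\}$ and $\Zb=\Zp\cup\{\infty\}$. Inequalities and minima $j\wedge j'$ of vectors are coordinatewise, $|j|=\sum_ij_i$, and $\ln_+=\max(\ln,0)$.

Fix an even Schwartz function $\bK:\bR\to\bR$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Then $\int\bK=1$ and all higher moments of $\bK$ vanish. For $j\in\Zp^d$ let $K_j(x):=\prod_i2^{j_i}\bK(2^{j_i}x_i)$, and let $K_j^{\pm}$ be its positive and negative parts. The same notation is used on $\bR^I$. We write $P_g\phi=\int\phi g$ and $P_n\phi=n^{-1}\sum_k\phi(X_k)$.

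Let $\bF$ be the set of bounded continuous densities on $\bR^d$. For $g\in\bF$, let $\mP(g)$ be the set of partitions $\cP$ for which $g$ is a product of bounded continuous densities $g_I$, $I\in\cP$. It contains the one-block partition. For $I\in\cP\in\mP(g)$ and $j,m\in\Zb^I$ put, with $2^{-\infty}=0$,
\[
\mu_{g,I}(j):=\int_{\bR^I}\prod_{i\in I}\bK(y_i)\;g_I\big((2^{-j_i}y_i)_{i\in I}\big)\,dy,\qquad
\cB_{g,I}(m):=\sup_{j\in\Zb^I}|\mu_{g,I}(j)-\mu_{g,I}(j\wedge m)|.
\]
For the one-block partition we write $\mu_g$. Thus $\mu_g(j)=\prod_{I\in\cP}\mu_{g,I}(j_I)$. It equals $P_gK_j$ for finite $j$, and $g(0)$ at $j=\infty:=(\infty,\dots,\infty)$. Measuring the bias in this way goes back to Kerkyacharian, Lepski and Picard \cite{KLP}.

The estimator depends on $q$, on a number $\eps\in(0,1]$, and on a \emph{weight} $u$ from the set
\[
\mU:=\Big\{u:\Zp\to[0,\infty):\ \sum_ke^{-u(k)}\le1,\quad u(0)\le2,\quad |u(k+1)-u(k)|\le1\ \ \forall k\Big\}.
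\]
The first condition is Kraft's inequality, familiar from model selection \cite{BBM}. The other two cost nothing. Indeed, if $\pi\ge0$ and $\sum_k\pi(k)\le1$, then
\begin{equation}\label{eq:upi}
u_\pi(k):=-\ln\Big[\tfrac14\Big(e^{-k}+\sum_le^{-|k-l|}\pi(l)\Big)\Big]
\quad\text{satisfies}\quad u_\pi\in\mU,\qquad u_\pi\le\ln(4/\pi).
\end{equation}

\subsection{Resolution index}

For $j\in\Zp^d$ and $g\in\bF$ define
\begin{gather}
z(j):=1+\max_iu(j_i)+\ln_+\big(\eps^{-1}\sqrt{2^{|j|}/n}\big),\qquad
S_g(j):=\max_{l\le j}2^{|l|}P_g|K_l|,\notag\\
w_g(j):=\sqrt{S_g(j)z(j)/n}+2^{|j|}z(j)/n.\label{eq:w}
\end{gather}
The quantity $w_g(j)$ is the stochastic error that we allow to the kernel estimator $P_nK_j$.

\begin{definition}\label{def:res}
A density $g\in\bF$ is \emph{resolved at level} $t>0$ if there are $\cP\in\mP(g)$ and nonincreasing maps $\ell_I:(0,\infty)\to\Zp^I$, $I\in\cP$, with the following two properties.
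\begin{itemize}
\item[(R1)] $\cB_{g,I}(\ell_I(b))\le b/(50d)$ for all $b>0$ and $I\in\cP$.
\item[(R2)] Let $(b_I)_{I\in\cP}$ be any numbers with $g_I(0)\le b_I\le\sup_j|\mu_{g,I}(j)|$ and $B:=\prod_Ib_I\ge t$. Put $\delta:=(\ell_I(b_I))_{I\in\cP}$, and let $m^I$ be obtained from $\delta$ by replacing its block $I$ with $\ell_I(b_It/B)$. Then $w_g(j)\le t$ for all $j\le\delta$ and for all $j=m^I$, $I\in\cP$.
\end{itemize}
The \emph{resolution index} $\cE(g)$ is the infimum of such $t$.
\end{definition}

Informally, at resolution $\delta$ every factor is known up to a small relative error. At resolution $m^I$ the factor $I$ is known up to relative error $t/B$, which is an absolute error $t$ for the product. Only one block is refined at a time.

The function $\mu_g$ is continuous on the compact space $\Zb^d$, so (R1) can be satisfied with the one-block partition. Condition (R2) is then void for $t>\sup|\mu_g|$. Hence
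\begin{equation}\label{eq:Ebound}
\cE(g)\le\|\bK\|_1^d\|g\|_\infty.
\end{equation}

\subsection{Selection rule}

Put $\sigma_j:=2\|\bK\|_\infty^{d/2}\sqrt{2^{|j|}/n}$, $U(j):=\sigma_j\sqrt{2dq\,z(j)}$ and
\[
Z(g):=\sup_{j\in\Zp^d}\max_{\pm}\Big[\Big|\sqrt{P_nK_j^\pm}-\sqrt{P_gK_j^\pm}\Big|-U(j)\Big]_+ .
\]
We select $\widehat g\in\bF$ such that
\begin{equation}\label{eq:rule}
\cE(\widehat g)+Z(\widehat g)\le\inf_{g\in\bF}\{\cE(g)+Z(g)\}+\eps,
\end{equation}
and set $\widehat f_{u,\eps}:=\widehat g(0)$. This is a penalized minimum distance rule, in the spirit of \cite{DL}.

The choice can be made measurable. The terms of $Z$ with $z(j)\ge n$ vanish, because then $U(j)^2\ge\|K_j\|_\infty$. So the criterion is a continuous function of the finite-dimensional vector formed by $\cE(g)$ and the $P_gK_j^\pm$ with $z(j)<n$. Fix a sequence in $\bF$ whose vectors are dense in the set of all such vectors, and take its first element satisfying \eqref{eq:rule}.

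\subsection{Oracle-type inequality}

\begin{theorem}\label{th:oracle}
There is $C=C(d,q,\bK)$ such that for all $n\ge1$, $u\in\mU$, $\eps\in(0,1]$ and $f\in\bF$,
\[
\cR_n^{(q)}[\widehat f_{u,\eps},f]\le C\,(1+\|f\|_\infty)\,\big(\cE(f)+\eps\big).
\]
\end{theorem}

\section{Adaptive minimax pointwise estimation}\label{sec:adapt}

\subsection{Anisotropic Nikolskii classes with independence structure}\label{sec:classes}

Let $k_i:=\lceil\beta_i\rceil-1$, let $D_i$ denote differentiation in $x_i$, and let $e_i$ be the $i$th basis vector. A function $g$ on $\bR^I$ belongs to the Nikolskii class $\mathbb N_I(\beta,p,L)$ if, for all $i\in I$, $k\le k_i$ and $y\in\bR$,
\[
\|D_i^kg\|_{p_i}\le L_i,\qquad
\|D_i^{k_i}g(\cdot+ye_i)-D_i^{k_i}g\|_{p_i}\le L_i|y|^{\beta_i-k_i}.
\]

\begin{definition}
The class $N(\alpha,L)$ consists of the densities $f=\prod_{I\in\cP}f_I$ with $f_I\in\mathbb N_I(\beta,p,L)$ for all $I\in\cP$. The subclass $N^*(\alpha,L)$ is defined by requiring $f_J\in\mathbb N_J(\beta,p,L)$ for \emph{every} nonempty $J\subseteq\{1,\dots,d\}$.
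\end{definition}

The classes used for adaptation in \cite{Re} lie between $N^*$ and $N$. We prove upper bounds on $N$ and lower bounds on $N^*$. For $\alpha\in\cA_+$, each $f\in N(\alpha,L)$ has a version in $\bF$ (Lemma~\ref{lem:embed}), and $f(0)$ refers to this version.

For $\alpha\in\cA_+$ and $i\in I\in\cP$ define $s_i>0$ by the first of the identities
\begin{equation}\label{eq:s}
\frac{\beta_i}{s_i}=1+\frac1{\gamma_Ip_i},\qquad \sum_{i\in I}\frac1{s_i}=\frac1{\gamma_I}.
\end{equation}
The second then follows from \eqref{eq:r}. Call a block $I$ \emph{critical} if $\gamma_I=r$, and put
\[
\Theta(\alpha):=\{r/s_i:\ i\text{ belongs to a critical block}\}\subset(0,1].
\]
Within a critical block the numbers $r/s_i$ sum to $1$. They describe its anisotropy.

\subsection{Description of all admissible families}

For $\alpha\in\cA_+$, $u\in\mU$ and $\eps\in(0,1]$ define
\begin{align}
\Gamma_n(\alpha;u,\eps)&:=1+\ln_+\frac{\varphi_n(\alpha)}{\eps}+\max_{\theta\in\Theta(\alpha)}u\Big(\Big\lfloor\frac{\theta\log_2n}{2r+1}\Big\rfloor\Big),\label{eq:Gamma}\\
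\psi_n(\alpha;u,\eps)&:=\eps\vee\Big(\frac{\Gamma_n(\alpha;u,\eps)}{n}\Big)^{r/(2r+1)}.\notag
\end{align}
The second term of $\Gamma_n$ is the price for being ready to achieve accuracy $\eps$ on smoother classes. The third is the price for not knowing the anisotropy. Since $u(k)\le k+2$,
\begin{equation}\label{eq:Gammalog}
\Gamma_n(\alpha;u,\eps)\le3+3\ln n\qquad\text{whenever }\eps\ge1/n.
\end{equation}

\begin{theorem}\label{th:main}
\textup{(i)} For every $\alpha\in\cA_+$ and $L\in(0,\infty)^d$ there is $C=C(\alpha,L,q,\bK)$ such that, for all $n\ge1$, $u\in\mU$ and $\eps\in(0,1]$,
\[
\cR_n^{(q)}[\widehat f_{u,\eps},N(\alpha,L)]\le C\,\psi_n(\alpha;u,\eps).
\]

\textup{(ii)} There are positive numbers $c(\alpha)$, $L_0(\alpha)$, $n_0(\alpha)$ with the following property. For every $n$ and every estimator $\widetilde f$ there exist $u\in\mU$ and $\eps\in[1/n,1]$ such that
\[
\cR_n^{(1)}[\widetilde f,N^*(\alpha,L)]\ge c(\alpha)\,\psi_n(\alpha;u,\eps)
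\]
simultaneously for all $\alpha\in\cA_+$ with $n_0(\alpha)\le n$ and all $L$ with $\min_iL_i\ge L_0(\alpha)$.
\end{theorem}

Since $\cR_n^{(q)}\ge\cR_n^{(1)}$, we obtain at once the following characterization.

\begin{corollary}\label{cor:char}
A family $\Psi$ is admissible on $\cA\subseteq\cA_+$ if and only if there are $u_n\in\mU$ and $\eps_n\in(0,1]$ such that
\[
\psi_n(\alpha;u_n,\eps_n)=O(\Psi_n(\alpha))\qquad\text{for each }\alpha\in\cA.
\]
In particular, admissibility does not depend on $q$, and it is unchanged if $N$ is replaced by $N^*$ or by any intermediate classes.
\end{corollary}

\subsection{Adaptive rate on the whole range}

Put $\overline\psi_n(\alpha):=(\ln n/n)^{r/(2r+1)}$.

\begin{theorem}\label{th:log}
\textup{(i)} Take $u(k)=k+1$ and $\eps=n^{-1/2}$. For every $\alpha\in\cA_+$ and $L\in(0,\infty)^d$,
\[
\sup_{n\ge2}\ \overline\psi_n^{\,-1}(\alpha)\,\cR_n^{(q)}[\widehat f_{u,\eps},N(\alpha,L)]<\infty.
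\]

\textup{(ii)} Let $\Psi$ be admissible on $\cA$, let $\alpha_0\in\cA$ and $r_0=r(\alpha_0)$. If $\Psi_n(\alpha_0)/\overline\psi_n(\alpha_0)\to0$ along a subsequence, then along this subsequence
\[
\Psi_n(\alpha)\ge n^{-r_0/(2r_0+1)-o(1)}\qquad\text{for each }\alpha\in\cA.
\]
\end{theorem}

Thus any improvement of $\overline\psi_n$ on one class costs a power of $n$ on every class with larger $r$. This is the property on which the optimality criteria of \cite{Ts,Kl,Re} are based.

\subsection{The price at the largest effective smoothness}

It remains to see what can be gained where no smoother class exists. Suppose that $r$ attains a maximum $r_*$ on $\cA$, and let $\Theta_*$ be the union of the sets $\Theta(\alpha)$ over $\alpha\in\cA$ with $r(\alpha)=r_*$. For a sequence $\lambda_n\ge1$ put
\[
\Psi_n^\lambda(\alpha):=
\begin{cases}
(\ln n/n)^{r/(2r+1)},&r(\alpha)<r_*,\\
(\lambda_n/n)^{r_*/(2r_*+1)},&r(\alpha)=r_*.
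\end{cases}
\]
Let $\cN(\Theta,h)$ be the least number of intervals of length $h$ that cover $\Theta$.

\begin{theorem}\label{th:top}
The family $\Psi^\lambda$ is admissible on $\cA$ if and only if $\Theta_*$ is a countable union of sets $\Theta_m$, each satisfying $\ln\cN(\Theta_m,1/\ln n)=O(\lambda_n)$.
\end{theorem}

Here and below, ``countable'' includes ``finite''.

\begin{corollary}\label{cor:top}
\begin{itemize}
\item[\textup{(i)}] The price $\lambda_n=1\vee\ln\ln n$ is always admissible.
\item[\textup{(ii)}] The price $\lambda_n=1$ is admissible if and only if $\Theta_*$ is countable.
\item[\textup{(iii)}] If $\Theta_*$ contains a nondegenerate interval, every admissible price satisfies $\liminf\lambda_n/\ln\ln n>0$.
\item[\textup{(iv)}] On an arbitrary nonempty $\cA\subseteq\cA_+$, an optimally adaptive estimator exists if and only if $r$ is constant on $\cA$ and $\bigcup_{\alpha\in\cA}\Theta(\alpha)$ is countable.
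\end{itemize}
\end{corollary}

Parts (i) and (iii) are the counterparts, in our model, of the iterated logarithm found by Klutchnikoff \cite{Kl}.

\section{Discussion: comparison with the method of Rebelles \cite{Re}}\label{sec:disc}

\textit{Range of the parameters.} Suppose that the coordinates are independent, $p_i=2$ and $\beta_i=b$. Restriction (a) reads $b>d/2$, while Theorem~\ref{th:log} applies for all $b>1/2$. So the curse of dimensionality now disappears from the range as well as from the rate.

\textit{Marginals.} In \cite{Re} two partitions are compared through the marginals on the intersections of their blocks. These can be unbounded even when $f$ is infinitely smooth.

\begin{example}
Let $\phi$ be the standard normal density and
\[
f(x_1,x_2)=\sum_{k\ge1}2^{-k^2}\phi(2^kx_1)\,\phi(2^{-k^2}x_2).
\]
This is a density with bounded derivatives of all orders. Yet its marginal $f_1(x_1)=\sum_k\phi(2^kx_1)$ tends to infinity as $x_1\to0$. If $\{\{1\},\{2\}\}$ is a candidate partition, neither the oracle inequality nor the adaptive bound of \cite{Re} applies to $f$. Theorem~\ref{th:log} applies with every $\beta$.
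\end{example}

Our rule uses no marginal kernel estimators. Two product densities are compared on a set of resolutions where both are almost constant, which is found as a fixed point (Lemma~\ref{lem:comp}). On this set one can take logarithms, and the structure becomes additive.

\textit{The largest effective smoothness.} The scale in \cite{Re} is defined by (a), (c) and a set $\overline\mP$ of candidate partitions containing the one-block partition. Let $\overline d:=\min_{\cP\in\overline\mP}\max_{I\in\cP}|I|$. Then $r_*=\beta_{\max}/\overline d$, and $r=r_*$ is possible only if the largest block of $\cP$ has size $\overline d$. For such a partition, the possible contributions to $\Theta_*$ are as follows.
\begin{itemize}
\item A block of size $\overline d$ must have $\beta_i=\beta_{\max}$ and $p_i=\infty$. It contributes only $1/\overline d$.
\item A critical singleton contributes only $1$.
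\item A block $I$ with $1<|I|<\overline d$ contributes an interval. To see this, take all $p_i=\infty$, $\beta_i=\beta_{\max}$ outside $I$, and $\beta_i=r_*/\theta_i$ on $I$, with any $\theta_i\ge1/\overline d$ summing to $1$.
\end{itemize}
By Corollary~\ref{cor:top}, the rate $n^{-r_*/(2r_*+1)}$ stated in \cite[Theorem 4]{Re} is attainable exactly when the third kind of block does not occur. This is so when $\overline\mP$ consists of all partitions, or of the one-block partition alone. When such a block occurs, no estimator has the stated property, and the exact price is $\ln\ln n$. The step of the proof in \cite{Re} that fails is the claim that $r=r_*$ forces all $\beta_i=\beta_{\max}$.

\begin{example}
Let $d=5$, $\beta_{\max}=2$, and let $\overline\mP$ consist of the one-block partition and $\{\{1,2\},\{3,4,5\}\}$. With the second partition and $p_i=\infty$, all classes with $\beta=(\beta_1,\beta_2,2,2,2)$, $\beta_1\in[1,2]$ and $1/\beta_1+1/\beta_2=3/2$ have $r=r_*=2/3$. The best rate common to them is $(\ln\ln n/n)^{2/7}$, not $n^{-2/7}$.
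\end{example}

\textit{Limitations.} Our results concern orders of magnitude, and the constants depend on the class. The rule \eqref{eq:rule} is less explicit than that of \cite{Re}, and we make no claim about its computational cost.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Oracle-type inequality}

In this subsection $C$ denotes constants depending only on $d,q,\bK$.

\subsubsection{Auxiliary results}

\begin{lemma}\label{lem:dev}
For every $f\in\bF$, $\ \bE_fZ(f)^{2q}\le C\eps^{2q}$.
\end{lemma}

The proof is in the Appendix. The next lemma is deterministic and is the key to the upper bounds. Its last step uses commuting smoothing operators, as in \cite{KLP,GL}.

\begin{lemma}\label{lem:comp}
Let $f,g\in\bF$ be resolved at levels $t$ and $t'$ respectively, and let $\tau\ge t\vee t'$. Let $\cJ\subseteq\Zp^d$ be stable under $\wedge$ and contain every $j$ with $w_f(j)\le t$ or $w_g(j)\le t'$. If $|\mu_f-\mu_g|\le\tau$ on $\cJ$, then $|f(0)-g(0)|\le50d^2\tau$.
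\end{lemma}

\begin{proof}
By symmetry we may assume $f(0)\ge g(0)$. We may also assume $f(0)>50\tau$, since otherwise there is nothing to prove. Let $(\cP,\ell)$ and $(\cP',\ell')$ be given by Definition~\ref{def:res} for $f$ and $g$. Write $\mu,\mu_I$ for $\mu_f,\mu_{f,I}$ and $\nu,\nu_J$ for $\mu_g,\mu_{g,J}$. Put $\ell'_J(0):=\infty$, so that (R1) also holds for $b=0$.

(1) \textit{A fixed point.} For $D\in\Zp^d$ set
\[
b_I:=\sup_{j\ge D_I}|\mu_I(j)|,\quad b'_J:=\sup_{j\ge D_J}|\nu_J(j)|,\quad
\delta:=(\ell_I(b_I))_{I\in\cP},\quad\delta':=(\ell'_J(b'_J))_{J\in\cP'},
\]
where $j$ may have infinite coordinates. The map $D\mapsto\delta\wedge\delta'$ is nondecreasing. It is bounded by the finite vector $(\ell_I(f_I(0)))_I$, because $b_I\ge f_I(0)>0$. Its iterates starting from $0$ therefore become stationary. From now on we fix $D$ with $D=\delta\wedge\delta'$. Put
\[
\Omega:=\{j\in\Zb^d:j\ge D\},\qquad
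B:=\prod_Ib_I=\sup_\Omega|\mu|>50\tau,\qquad B':=\prod_Jb'_J=\sup_\Omega|\nu|.
\]
The set $\Omega$ is stable under $\wedge$ and contains $\delta$ and $\delta'$.

(2) \textit{Both $\mu$ and $\nu$ are almost constant on $\Omega$.} Let $j\in\Omega$. Changing one factor at a time and using (R1), we get
\begin{equation}\label{eq:flat}
|\mu(j)-\mu(j\wedge\delta)|\le B/50,\qquad|\nu(j)-\nu(j\wedge\delta')|\le B'/50.
\end{equation}
By (R2) for $f$, we have $j\wedge\delta\in\cJ$. Hence
\begin{equation}\label{eq:cross1}
|\mu(j)-\nu(j\wedge\delta)|\le B/50+\tau\le B/25.
\end{equation}
This gives $B'\ge24B/25\ge t'$. So (R2) applies to $g$ as well, $j\wedge\delta'\in\cJ$, and
\begin{equation}\label{eq:cross2}
|\nu(j)-\mu(j\wedge\delta')|\le(B'+B)/50.
\end{equation}
This gives $B'\le51B/49$, so the right-hand side of \eqref{eq:cross2} is at most $B/24$.

Since $j\wedge\delta\wedge\delta'=D$, inequalities \eqref{eq:flat} and \eqref{eq:cross1} yield $|\mu(j)-\nu(D)|\le B/25+B'/50\le B/16$. Thus $\mu$ oscillates by at most $B/8$ on $\Omega$. As $\sup_\Omega|\mu|=B$ and $\mu(\infty)>0$, we have $\mu\ge7B/8$ on $\Omega$. Then \eqref{eq:cross2} gives $\nu\ge5B/6\ge B'/2$ on $\Omega$. Each factor is bounded by its own supremum, so on $\Omega$
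\begin{equation}\label{eq:lower}
\mu\wedge\nu\ge B/2,\qquad|\mu_I|\ge b_I/2,\qquad|\nu_J|\ge b'_J/2.
\end{equation}

(3) \textit{Linearization.} For $m\in\Omega$, define the operator $T_mF(j):=F(j\wedge m)$ on bounded functions on $\Omega$, with the supremum norm. These operators commute and have norm $1$. Let $m^I$ and $m'^J$ be the points in (R2) for $f$ and $g$. They belong to $\cJ$. They also belong to $\Omega$, since $m^I\ge\delta$ and $m'^J\ge\delta'$. Put
\[
A:=\sum_{I\in\cP}T_{m^I}-(|\cP|-1)T_\delta,\qquad
A':=\sum_{J\in\cP'}T_{m'^J}-(|\cP'|-1)T_{\delta'}.
\]
Because $\ln\mu=\sum_I\ln|\mu_I|$ on $\Omega$,
\[
(A\ln\mu)(j)=\sum_{I\in\cP}\ln\big|\mu_I\big(j_I\wedge\ell_I(b_It/B)\big)\big|.
\]
By (R1) and \eqref{eq:lower}, $\|(1-A)\ln\mu\|\le t/(25B)\le\tau/B$. In the same way, $\|(1-A')\ln\nu\|\le t'/(25B')\le\tau/B$. Let $F:=\ln\mu-\ln\nu$. The operators $1-A$ and $1-A'$ commute and have norm at most $2d$, so
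\[
\|(1-A)(1-A')F\|\le4d\tau/B.
\]
Next, $(A+A'-AA')F(\infty)$ is a linear combination of values of $F$ at the points $\delta,\delta',m^I,m'^J$ and their pairwise minima. The absolute values of the coefficients sum to at most $4d^2$. All these points lie in $\cJ\cap\Omega$, where $|F|\le2\tau/B$ by \eqref{eq:lower}. Since $1=(1-A)(1-A')+A+A'-AA'$, we get $|F(\infty)|\le12d^2\tau/B$. Finally,
\[
0\le f(0)-g(0)\le f(0)\,F(\infty)\le12d^2\tau.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{th:oracle}}

Fix the sample, and write $g=\widehat g$ and $W:=\cE(f)+Z(f)+2\eps$. By \eqref{eq:rule}, both $f$ and $g$ are resolved at levels not exceeding $W$, and $Z(f)+Z(g)\le2W$. Define $w$ by \eqref{eq:w} with $S:=S_f\wedge S_g$ in place of $S_g$, and let $\cJ:=\{j:w(j)\le W\}$. This set contains $\{w_f\le W\}$ and $\{w_g\le W\}$.

The set $\cJ$ is stable under $\wedge$. Indeed, take $j,j'\in\cJ$, and assume by symmetry that $\max_iu(j_i)\ge\max_iu(j'_i)$. Then $z(j\wedge j')\le z(j)$. Since $S$ is nondecreasing, $w(j\wedge j')\le w(j)\le W$.

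Let $j\in\cJ$ and $\phi=K_j^\pm$. Then $\Delta:=|\sqrt{P_f\phi}-\sqrt{P_g\phi}|\le2U(j)+2W$. Moreover,
\[
|P_f\phi-P_g\phi|=2\sqrt a\,\Delta+\Delta^2,\qquad\text{where}\quad
a:=P_f\phi\wedge P_g\phi\le\min\big\{2^{-|j|}S(j),\ \|\bK\|_1^d\|f\|_\infty\big\}.
\]
The first bound on $a$ gives $\sqrt a\,U(j)+U(j)^2\le Cw(j)\le CW$. Using the second bound for the term $\sqrt a\,W$, we find that on $\cJ$
\[
|\mu_f-\mu_g|\le\tau:=C\big[(1+\|f\|_\infty^{1/2})W+W^2\big].
\]
By Lemma~\ref{lem:comp}, $|\widehat f_{u,\eps}-f(0)|\le50d^2\tau$. By Lemma~\ref{lem:dev}, $(\bE_fW^{2q})^{1/(2q)}\le\cE(f)+C\eps$. Together with \eqref{eq:Ebound} and $\eps\le1$, this proves the theorem. \qed

\subsection{Upper bound for adaptive estimation}

In this subsection $C$ denotes constants depending only on $\alpha,L,q,\bK$.

\subsubsection{Auxiliary result}

The following lemma is a form of the embedding theorem of Nikolskii \cite[Section 6.9]{Ni}. A short proof is included in the Appendix.

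\begin{lemma}\label{lem:embed}
Let $\alpha\in\cA_+$ and $\rho:=\frac12\min(1,s_1,\dots,s_d)$. Every $f\in N(\alpha,L)$ has a version in $\bF$ with $\cP\in\mP(f)$. For all $I\in\cP$ and $j\in\Zp^I$,
\[
\|f_I\|_\infty\le C,\qquad
\cB_{f,I}(j)\le C\max_{i\in I}2^{-s_ij_i},\qquad
\max_{l\le j}2^{|l|}P_{f_I}|K_l|\le C2^{|j|}\Big(f_I(0)+\max_{i\in I}2^{-\rho j_i}\Big).
\]
\end{lemma}

\subsubsection{Proof of Theorem \ref{th:main}(i)}

Write $\Gamma_n$, $\psi_n$, $\varphi_n$ without their arguments. By Theorem~\ref{th:oracle} and Lemma~\ref{lem:embed}, it suffices to show that every $f\in N(\alpha,L)$ is resolved at level $t:=M\psi_n$, for a large constant $M=M(\alpha,L,\bK)\ge2$. Put
\[
\lambda:=nt^{2+1/r},\qquad G:=\Gamma_n+\ln\lambda.
\]
Then $t=\varphi_n\lambda^{r/(2r+1)}$ and $\lambda\ge M^2\Gamma_n\ge4$. Consequently
\begin{equation}\label{eq:small}
G/\lambda\le M^{-2}(1+2\ln M).
\end{equation}

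(1) \textit{Choice of $\ell_I$.} By Lemma~\ref{lem:embed} there is a constant $\Lambda\ge1$ with $\sup|\mu_{f,I}|\le\Lambda$ and $50d\,\cB_{f,I}(j)\le\Lambda\max_i2^{-s_ij_i}$. So (R1) holds with
\[
\ell_I(b):=\big(\big\lceil s_i^{-1}\max\{\log_2(\Lambda/b),0\}\big\rceil\big)_{i\in I}.
\]
Let $(b_J)_{J\in\cP}$ be as in (R2). Put $a_J:=\log_2(\Lambda/b_J)\ge0$ and $y:=\log_2(\Lambda^{|\cP|}/t)$. The condition $B\ge t$ means that $\sum_Ja_J\le y$. In particular $y\ge0$, and so $t(1+y)\le C$. We have
\[
\delta_i=\lceil a_J/s_i\rceil\quad(i\in J),\qquad
m^I_i=\Big\lceil s_i^{-1}\Big(y-\sum_{J\ne I}a_J\Big)\Big\rceil\quad(i\in I).
\]
Let $j$ be one of the points to be checked in (R2). Put $a:=\sum_Ja_J$ if $j\le\delta$, and $a:=\sum_{J\ne I}a_J$ if $j=m^I$.

(2) \textit{Crude bounds.} By \eqref{eq:s},
\begin{equation}\label{eq:vol}
|\delta|\le d+y/r,\qquad|m^I|\le d+y/r-(y-a)(1/r-1/\gamma_I).
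\end{equation}
In both cases $2^{|j|}\le Ct^{-1/r}$, and therefore $\sqrt{2^{|j|}/n}\le Ct$. The logarithmic term of $z(j)$ is thus at most $C+\ln_+(t/\eps)\le CG$. Also $u(j_i)\le2+j_i\le C(1+y)$. Hence
\begin{equation}\label{eq:zcrude}
z(j)\le C(G+y).
\end{equation}

(3) \textit{Small factors reduce the variance.} The function $S_f$ is the product over the blocks of the maxima in Lemma~\ref{lem:embed}. Let $\kappa:=\rho/\max_is_i\le1/2$. Since $f_J(0)\le b_J=\Lambda2^{-a_J}$, the factor of block $J$ at $\delta_J$ is at most $C2^{|\delta_J|-\kappa a_J}$. At any other point $j_J$ it is at most $C2^{|j_J|}$. We claim that
\begin{equation}\label{eq:Sz}
S_f(j)\,z(j)\le Ct^{-1/r}G.
\end{equation}
There are three cases.

If $j\le\delta$, then $S_f(j)\le S_f(\delta)\le Ct^{-1/r}2^{-\kappa a}$. Moreover $u(j_i)\le2+\delta_i\le C(1+a)$, so $z(j)\le C(G+a)$. This gives \eqref{eq:Sz}.

If $j=m^I$ with $I$ critical, then again $S_f(j)\le Ct^{-1/r}2^{-\kappa a}$, and $u(j_i)\le C(1+a)$ for $i\notin I$. For $i\in I$ we have $\theta=r/s_i\in\Theta(\alpha)$, and $t=\varphi_n\lambda^{r/(2r+1)}$ gives
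\[
\Big|j_i-\frac{\theta\log_2n}{2r+1}\Big|\le C(1+a+\ln\lambda).
\]
Since $u$ is $1$-Lipschitz, \eqref{eq:Gamma} yields $u(j_i)\le C(G+a)$. So $z(j)\le C(G+a)$, and \eqref{eq:Sz} follows.

If $j=m^I$ with $\gamma_I>r$, put $\kappa':=\min(\kappa,1/r-1/\gamma_I)>0$. By \eqref{eq:vol}, $S_f(j)\le Ct^{-1/r}2^{-\kappa'y}$. Now \eqref{eq:Sz} follows from \eqref{eq:zcrude}.

(4) \textit{Conclusion.} Substituting $n=\lambda t^{-2-1/r}$ in \eqref{eq:w} and using \eqref{eq:zcrude} and \eqref{eq:Sz}, we obtain
\[
w_f(j)\le Ct\sqrt{G/\lambda}+Ct^2(G+y)/\lambda\le Ct\big(\sqrt{G/\lambda}+G/\lambda\big).
\]
The constant $C$ does not depend on $M$. By \eqref{eq:small}, the right-hand side is at most $t$ for $M$ large enough. This proves (R2). \qed

\subsection{Lower bound for adaptive estimation}

We prove Theorem~\ref{th:main}(ii). The argument combines a constrained risk inequality, as in \cite{BL}, with the usual second moment method for mixtures. The weight $u$ is read off from the given estimator. Here $c$ and $C$ are positive constants depending only on $\alpha$.

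(1) \textit{Test densities.} Let $\phi$ be a compactly supported $C^\infty$ density on $\bR$ equal to $1/2$ on $[-1/2,1/2]$. Let $\chi$ be a $C^\infty$ function supported in $[-1,1]$, equal to $1$ on $[-1/2,1/2]$, with $\int\chi=0$. For $1\le k<k'$, both $\phi$ and $\chi(2^k\cdot)$ are constant on the support of $\chi(2^{k'}\cdot)$. Likewise $\phi$ is constant on the support of $\chi(2\cdot)$. So the functions $1,\chi(2\cdot),\chi(4\cdot),\dots$ are orthogonal in $\mathbb L_2(\phi)$.

For $j\in\Zp^d\setminus\{0\}$ and $0<a\le a_0:=\frac12\|\chi\|_\infty^{-d}$ put
\[
f_0(x):=\prod_i\phi(x_i),\qquad\chi_j(x):=\prod_{i:\,j_i\ge1}\chi(2^{j_i}x_i),\qquad f_{j,a}:=f_0\,(1+a\chi_j).
\]
These are densities, and $f_{j,a}(0)=f_0(0)+2^{-d}a$. Let $\bP_0$ and $\bP_{j,a}$ be the laws of the sample, and let $Y_{j,a}:=d\bP_{j,a}/d\bP_0$. By orthogonality, for some $C_0=C_0(d)$,
\begin{equation}\label{eq:chi2}
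\bE_0Y_{j,a}Y_{j',a'}=1\quad(j\ne j'),\qquad
\bE_0Y_{j,a}^2\le e^{v(j,a)},\quad\text{where }v(j,a):=C_0na^22^{-|j|}.
\end{equation}

Let $\alpha\in\cA_+$ and let $I$ be a critical block. Define $j=j(a,I)$ by
\[
j_i=\lceil s_i^{-1}\log_2(1/a)\rceil\ge1\quad(i\in I),\qquad j_i=0\quad(i\notin I).
\]
By \eqref{eq:s}, $2^{-|j|}\le a^{1/r}$. We claim that $f_0$ and all these $f_{j,a}$ belong to $N^*(\alpha,L)$ if $\min_iL_i\ge L_0(\alpha)$.

They clearly factorize over $\cP$. The marginal of $f_{j,a}$ on a set $J\not\supseteq I$ equals that of $f_0$, which is smooth and compactly supported. On a set $J\supseteq I$ the two marginals differ by
\[
H:=a2^{-|I|}\chi_j(x_I)\prod_{i\in J\setminus I}\phi(x_i).
\]
For $i\in J$ and $k\le k_i+1$ we have $\|D_i^kH\|_{p_i}\le Ca2^{kj_i-|j|/p_i}$. Also
\[
\|D_i^{k_i}H(\cdot+ye_i)-D_i^{k_i}H\|_{p_i}\le\min\big\{2\|D_i^{k_i}H\|_{p_i},\ |y|\,\|D_i^{k_i+1}H\|_{p_i}\big\}.
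\]
So $H$ satisfies the Nikolskii conditions in direction $i$ with constant $Ca2^{\beta_ij_i-|j|/p_i}$. This constant is at most $C$ for $i\notin I$. For $i\in I$ it is at most $Ca^{1-\beta_i/s_i+1/(rp_i)}=C$, by \eqref{eq:s}. The claim follows.

(2) \textit{Construction of $\eps$ and $u$.} This step does not involve $\alpha$. Let $T$ be the projection of $\widetilde f-f_0(0)$ on $[-1,1]$. Put
\[
\eps:=\bE_0|T|\vee n^{-1},\qquad E:=\{T>4\eps\},\qquad
v(j):=\inf\{v(j,a):\ 0<a\le a_0,\ \bP_{j,a}(E)\ge3/4\},
\]
with $\inf\emptyset=\infty$. Note that $\bP_0(E)\le1/4$.

Suppose that $N$ distinct indices $j$ satisfy $v(j)<v$. For each of them choose $a$ with $v(j,a)<v$ and $\bP_{j,a}(E)\ge3/4$, and let $\overline Y$ be the average of the corresponding $Y_{j,a}$. By the Cauchy--Schwarz inequality and \eqref{eq:chi2},
\[
\tfrac12\le\bE_0\big[(\overline Y-1)\mathbf 1_E\big]\le\tfrac12\sqrt{(e^v-1)/N}.
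\]
Hence $N\le e^v-1$. So the finite values $v(j)$ can be arranged in nondecreasing order, and the $N$th of them is at least $\ln(N+1)$. It follows that $v(j)\ge\ln2$ for all $j$, and that $\sum_je^{-2v(j)}\le\sum_{N\ge1}(N+1)^{-2}<1$. Define
\[
\pi(k):=\frac1d\sum_{i=1}^d\ \sum_{j:\,j_i=k}e^{-2v(j)},\qquad u:=u_\pi .
\]
By \eqref{eq:upi}, $u\in\mU$ and
\begin{equation}\label{eq:uv}
u(j_i)\le\ln(4d)+2v(j)\qquad\text{for all }j\ne0\text{ and all }i.
\end{equation}

(3) \textit{The risk on a given class.} Fix $\alpha\in\cA_+$ and $L$ with $\min_iL_i\ge L_0(\alpha)$. Put
\[
R:=\cR_n^{(1)}[\widetilde f,N^*(\alpha,L)]\vee n^{-1},\qquad a:=2^{d+3}R,\qquad\lambda:=nR^{2+1/r}.
\]
Since $f_0$ belongs to the class, $R\ge\eps$. We show that $R\ge c\psi_n$. By \eqref{eq:Gammalog}, $\psi_n\le C$, so this is clear if $a>a_0$.

Suppose that $a\le a_0$. Let $I$ be any critical block and $j=j(a,I)$. Then $f_{j,a}(0)-f_0(0)=8R\le1$, so $\bE_{j,a}|T-8R|\le R$. By Markov's inequality, $\bP_{j,a}(T>4R)\ge3/4$. As $\{T>4R\}\subseteq E$,
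\[
\ln2\le v(j)\le v(j,a)\le C\lambda.
\]
Moreover, by the Cauchy--Schwarz inequality and \eqref{eq:chi2},
\[
(3/4)^2\le e^{v(j,a)}\,\bP_0(T>4R)\le e^{v(j,a)}\,\eps/(4R).
\]
Together with \eqref{eq:uv}, these bounds give
\[
1+\ln(R/\eps)+\max_{i\in I}u(j_i)\le C\lambda.
\]
In particular $\lambda\ge c$, so $|\ln\lambda|\le C\lambda$. Since $R=\varphi_n\lambda^{r/(2r+1)}$, we have
\[
\ln_+\frac{\varphi_n}{\eps}\le\ln\frac R\eps+|\ln\lambda|,\qquad
\Big|j_i-\frac{(r/s_i)\log_2n}{2r+1}\Big|\le C(1+|\ln\lambda|)\quad(i\in I).
\]
As $u$ is $1$-Lipschitz and $I$ is an arbitrary critical block, $\Gamma_n\le C\lambda$. Together with $R\ge\eps$, this means that $R\ge c\psi_n$.

Finally, $\psi_n\ge n^{-1/2}$. So $c\psi_n>1/n$ for $n\ge n_0(\alpha)$, and then $R$ equals the risk. \qed

\subsection{Optimal rates}

\subsubsection{Proof of Theorem \ref{th:log}}

The function $u(k)=k+1$ belongs to $\mU$, so (i) follows from Theorem~\ref{th:main}(i) and \eqref{eq:Gammalog}.

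For (ii), take $(u_n,\eps_n)$ from Corollary~\ref{cor:char}. Along the subsequence, $\Gamma_n(\alpha_0;u_n,\eps_n)=o(\ln n)$. By \eqref{eq:Gamma}, $\eps_n\ge\varphi_n(\alpha_0)n^{-o(1)}$. It remains to note that $\eps_n=O(\Psi_n(\alpha))$ for each $\alpha\in\cA$. \qed

\subsubsection{Proof of Theorem \ref{th:top}}

Let $n\ge2$ and $k_n(\theta):=\lfloor\theta\log_2n/(2r_*+1)\rfloor$. For every nonempty $\Theta\subseteq(0,1]$, the cardinality $|k_n(\Theta)|$ and the number $\cN(\Theta,1/\ln n)$ agree up to a factor depending only on $r_*$.

Suppose that $\Theta_*=\bigcup_{m\ge1}\Theta_m$, with nonempty $\Theta_m$ as in the statement. Take $\eps_n=n^{-r_*/(2r_*+1)}$ and $u_n=u_{\pi_n}$, where
\[
\pi_n:=\sum_m2^{-m}\,\mathrm{Unif}\big(k_n(\Theta_m)\big).
\]
For $\theta\in\Theta_m$, \eqref{eq:upi} gives $u_n(k_n(\theta))\le\ln\big(2^{m+2}|k_n(\Theta_m)|\big)=O(\lambda_n)$. So $\Gamma_n=O(\lambda_n)$ when $r(\alpha)=r_*$. When $r(\alpha)<r_*$ we use \eqref{eq:Gammalog}. By Corollary~\ref{cor:char}, $\Psi^\lambda$ is admissible.

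Conversely, let $\Psi^\lambda$ be admissible. Corollary~\ref{cor:char} provides $u_n\in\mU$ with $u_n(k_n(\theta))=O(\lambda_n)$ for each $\theta\in\Theta_*$. So the sets
\[
\Theta_m:=\{\theta\in\Theta_*:\ u_n(k_n(\theta))\le m\lambda_n\ \text{ for all }n\ge2\}
\]
cover $\Theta_*$. By Kraft's inequality, $|k_n(\Theta_m)|\le e^{m\lambda_n}$. \qed

\subsubsection{Proof of Corollary \ref{cor:top}}

Part (i) holds because $\cN((0,1],1/\ln n)\le1+\ln n$. Part (ii) holds because the covering numbers of a set stay bounded if and only if the set is finite. In (iii), some $\Theta_m$ has positive outer Lebesgue measure, so $\cN(\Theta_m,1/\ln n)\ge c\ln n$.

For (iv), suppose that $\varphi$ is admissible. Theorem~\ref{th:log}(ii) gives $r(\alpha)\le r(\alpha_0)$ for all $\alpha,\alpha_0\in\cA$, so $r$ is constant. For constant $r$, assertion (iv) is assertion (ii). \qed

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:dev}}

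Let $\phi=K_j^\pm$, so that $0\le\phi\le H:=\|\bK\|_\infty^d2^{|j|}$. Put $\Delta:=|\sqrt{P_n\phi}-\sqrt{P_f\phi}|$. For $x>0$ let $h:=\sqrt{Hx/n}$. By Bernstein's inequality, with probability at least $1-2e^{-x}$,
\[
|P_n\phi-P_f\phi|\le h\sqrt{2P_f\phi}+h^2/3.
\]
On this event $\Delta\le2h=\sigma_j\sqrt x$. To see this, use $\Delta\le|P_n\phi-P_f\phi|/\sqrt{P_f\phi}$ if $P_f\phi\ge h^2$, and $\Delta^2\le|P_n\phi-P_f\phi|$ otherwise. It follows that
\[
\bP_f\big(\Delta>U(j)+\sigma_jy\big)\le2e^{-2dqz(j)-y^2},\qquad y\ge0.
\]
By the definition of $z$, we have $2dqz(j)\ge\sum_iu(j_i)+2q\ln\big(\eps^{-1}\sqrt{2^{|j|}/n}\big)$. Therefore
\[
\bE_f[\Delta-U(j)]_+^{2q}\le C\sigma_j^{2q}e^{-2dqz(j)}\le C\eps^{2q}\prod_ie^{-u(j_i)}.
\]
Summing over $j\in\Zp^d$ and over the two signs, and using Kraft's inequality, completes the proof. \qed

\subsection*{Proof of Lemma \ref{lem:embed}}

Fix $I\in\cP$ and write $g=f_I$. Let $Q_k^i$ be the convolution with $2^k\bK(2^k\cdot)$ in the variable $x_i$. These operators commute, and they have norm at most $\|\bK\|_1$ on every $\mathbb L_p$. Taylor's formula and the vanishing moments of $\bK$ give $\|g-Q_k^ig\|_{p_i}\le C2^{-k\beta_i}$.

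For $m\in\Zp$ put $j(m):=(\lfloor m/s_i\rfloor)_{i\in I}$, so that $|j(m)|\le m/\gamma_I$ by \eqref{eq:s}. Let $g_0:=K_0*g$ and $g_m:=(K_{j(m)}-K_{j(m-1)})*g$ for $m\ge1$. Changing one coordinate at a time, we can write
\[
g_m=\sum_{i\in I}g_{m,i},\qquad\|g_{m,i}\|_{p_i}\le C2^{-m\beta_i/s_i}.
\]
The Fourier transform of $g_{m,i}$ is supported in $\prod_l[-2^{j_l(m)+1},2^{j_l(m)+1}]$. Hence $g_{m,i}=K_{j(m)+1}*g_{m,i}$, where $1$ is added to each coordinate. H\"older's inequality and \eqref{eq:s} give
\[
\|g_{m,i}\|_\infty\le C2^{m/(\gamma_Ip_i)-m\beta_i/s_i}=C2^{-m}.
\]
Differentiating the kernel in the same identity, we obtain for all $l\in I$
\begin{equation}\label{eq:LP}
\|g_m\|_\infty\le C2^{-m},\qquad\|D_lg_m\|_\infty\le C2^{m/s_l-m}.
\end{equation}
This also holds for $m=0$, because $g$ is a density. The series $\sum_mg_m$ converges to $g$ in $\mathbb L_1$, and it converges uniformly by \eqref{eq:LP}. Its sum is a continuous version of $g$ with $\|g\|_\infty\le C$.

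If $m<ks_i$, then $j_i(m)+1\le k$, so $Q_k^ig_m=g_m$. Hence
\[
\|g-Q_k^ig\|_\infty\le C\sum_{m\ge ks_i}2^{-m}\le C2^{-ks_i}.
\]
Now $\mu_{f,I}(j)=\big(\prod_iQ^i_{j_i}g\big)(0)$, with $Q_\infty^i$ the identity. Changing one coordinate at a time gives the bound on $\cB_{f,I}$.

Finally, by \eqref{eq:LP} and the inequality $\min(1,x)\le x^\rho$,
\[
|g(x)-g(0)|\le C\sum_m2^{-m}\sum_{i\in I}\min\big(1,|x_i|2^{m/s_i}\big)\le C\sum_{i\in I}|x_i|^\rho .
\]
Thus $2^{|l|}P_g|K_l|\le C2^{|l|}\big(g(0)+\sum_i2^{-\rho l_i}\big)$. The right-hand side is nondecreasing in $l$ because $\rho\le1$. This gives the last assertion. \qed

\end{document}
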